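\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\KDE}{\textsf{KDE}}
\newcommand{\Sample}{\textnormal{\textsc{Sample}}}
\newcommand{\proc}[1]{\textnormal{\textsc{#1}}}

\title{Dynamic Similarity Graph Construction\\ with Independent Kernel Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic kernel density estimation (\KDE) asks us to keep an estimate of $\sum_{x\in X}k(q,x)$ for each of many query points $q$ while the data set $X\subset\R^d$ grows. Laenen, Macgregor and Sun (ICML 2025) solved this problem with sublinear amortised update time, and used their solution to maintain a cluster-preserving sparsifier of the similarity graph of $X$. We give a short proof of both theorems. It rests on one procedure, which reports each stored point independently with probability proportional to its kernel value with a given point. Density estimates then become counters, and the sparsifier is obtained by deciding each edge once, when its later endpoint arrives. The only outside results used are Euclidean locality sensitive hashing and the scalar and matrix Chernoff bounds.
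\end{abstract}

\section{Introduction}

Let $X\subset\R^d$ be a set of $n$ data points, $Q\subset\R^d$ a set of query points, and $k$ a kernel function. The \KDE\ problem asks for an approximation of
$\mu_q\triangleq k(q,X)\triangleq\sum_{x\in X}k(q,x)$
for each $q\in Q$. When $Q=X$, these numbers are the degrees of the \emph{similarity graph} of $X$, the complete graph with edge weights $k(x,y)$ on which spectral clustering is run.

Laenen, Macgregor and Sun~\cite{LMS} proved two theorems about a growing set $X$. The first maintains $(1\pm\eps)$-estimates for all query points in amortised time $\eps^{-2}n^{o(1)}\cost(k)$ per update, where $\cost(k)=n^{1/4+o(1)}$ for the Gaussian kernel. The second maintains a sparse graph with the cluster structure of the similarity graph in expected amortised time $n^{o(1)}\cost(k)$. Their first proof keeps a subsampled copy of $X$ for every density guess, weight level and repetition, and takes medians of means. Their second proof puts such a structure at each node of a binary tree and stores a root-to-leaf path for each sampled edge. Paths are resampled and edges are reweighted as the estimates change, and correctness is reduced to the static construction of~\cite{MS}.

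In this paper we reprove both results; see Theorems~\ref{thm:kde} and~\ref{thm:graph}. Three observations replace the machinery above.
\begin{itemize}
\item One list of hash functions lets us sample every stored point $x$ \emph{independently} with probability $\min\{1,a\cdot k(x,y)\}$, for any point $y$ and any rate $a$. No subsampled copies are needed, and Chernoff bounds apply directly.
\item The work spent on a pair of points can be charged to the query point of the pair, whichever of the two came last. One estimate then bounds the time for query updates, data updates and graph updates, as well as the number of edges.
\item Degrees only grow. An edge that was sampled according to old degrees was sampled with more than enough probability, so it never has to be resampled or reweighted before $|X|$ doubles.
\end{itemize}

\paragraph{Related Work.}
Weight levels, the cost of a kernel and the downward search over density guesses are due to Charikar, Kapralov, Nouri and Siminelakis~\cite{CKNS}, and Lemma~\ref{lem:list} repackages their collision calculation. From~\cite{LMS} we keep the ideas of hashing the query points, grouping them by density, amortising over the density scales of each query, and rebuilding when $|X|$ doubles. We use none of the lemmas proved there, and know of no other proof of the two theorems.

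Our sampler counts a point only in the first bucket that contains it, which is the Karp--Luby rule for unions of sets~\cite{KLM}. Sampling a uniform near neighbour from a union of hash buckets was studied in~\cite{HM,APS}. In particular, Har-Peled and Mahabadi~\cite{HM} already use the fact that a point lying in many buckets is quickly found by probing them. Skipping through an array with geometric variables is classical~\cite{Dev}.

Sampling edges according to degrees goes back to Spielman and Teng~\cite{ST}, and Sun and Zanetti~\cite{SZ} showed that it preserves clusters; Lemma~\ref{lem:sparsify} is a variant of their theorem. For kernel graphs it was implemented through a tree of \KDE\ structures in~\cite{BIKSZ,MS}. Making each sampling decision irrevocably, and analysing it against a regularised matrix, follows the online row sampling of Cohen, Musco and Pachocki~\cite{CMP}.

\section{Preliminaries}

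Section~\ref{sec:lsh} states the hashing result that we need. Sections~\ref{sec:cost} and~\ref{sec:asg} define the cost of a kernel and approximate similarity graphs, and Section~\ref{sec:conv} fixes the model. Graph notation and the two Chernoff bounds are in Appendix~\ref{app:background}. Throughout, $N$ is a size parameter, larger than a suitable constant.

\subsection{Locality Sensitive Hashing}\label{sec:lsh}

\begin{lemma}[Andoni and Indyk~\cite{AI}, with the parameters of~\cite{CKNS}]\label{lem:lsh}
Let $d=O(\log N)$. There are $0\le\beta=o(1)$ and $p\in[N^{-o(1)},1/2]$ with the following property. For every $r>0$ there is a random hash function $h$ on $\R^d$, which can be drawn and evaluated in time $N^{o(1)}$, such that
\begin{enumerate}
\item $\P[h(x)=h(y)]\ge p$ if $\|x-y\|\le r$;
\item $\P[h(x)=h(y)]\le p^{c^2(1-\beta)}$ if $\|x-y\|\ge cr$ and $1\le c\le\log^{1/7}N$.
\end{enumerate}
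\end{lemma}

\subsection{Kernel Density Estimation}\label{sec:cost}

We consider the kernels for which the cost is defined in~\cite{CKNS,LMS}: the value $k(x,y)\in[0,1]$ is a nonincreasing function of $\|x-y\|$, and the radii
$r_j\triangleq\sup\{\|x-y\|:k(x,y)>2^{-j}\}$, $j\ge1$,
are positive and finite.

\begin{definition}[Cost of a kernel]\label{def:cost}
Let $J\triangleq\lceil\log 2N\rceil$ and $c_{i,j}\triangleq\min\{r_{i-1}/r_j,\log^{1/7}N\}$. We define $\cost_N$ by
\[
\log\cost_N\triangleq\max_{1\le j<i\le J+1}\left\lceil\frac{i-j}{c_{i,j}^2(1-\beta)}\right\rceil .
\]
We write $\cost(k)$ for $\cost_n$, where $n$ is the current number of data points.
\end{definition}

This is the quantity of~\cite{LMS}, whose additional maximum over densities $\mu\ge1$ is attained at $\mu=1$. Up to an additive $o(\log N)$, the right-hand side equals $\max_{j<i\le J+1}(i-j)(r_j/r_{i-1})^2$, which is nondecreasing in $N$. Hence
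\begin{equation}\label{eq:mono}
\cost_N\le n^{o(1)}\cost_n\qquad\text{for }N\le n.
\end{equation}

\subsection{Approximate Similarity Graphs}\label{sec:asg}

Let $F$ be the similarity graph of $X$. We write $\Phi_F$ for conductance and $\lambda_i(F)$ for the $i$th smallest eigenvalue of the normalised Laplacian.

\begin{definition}[\cite{SZ,LMS}]\label{def:asg}
Let $F$ have $\kappa$ clusters, and fix a partition $S_1,\dots,S_\kappa$ of $X$ that minimises $\max_i\Phi_F(S_i)$. A reweighted subgraph $G$ is a \emph{cluster-preserving sparsifier} of $F$ if
\[
\Phi_G(S_i)=O(\kappa\cdot\Phi_F(S_i))\ \text{ for all }i,\qquad \lambda_{\kappa+1}(G)=\Omega(\lambda_{\kappa+1}(F)).
\]
It is an \emph{approximate similarity graph} if it also has $\widetilde O(n)$ edges.
\end{definition}

Having $\kappa$ clusters includes a lower bound $\lambda_{\kappa+1}(F)\ge\lambda$, where $\lambda\in(0,1]$ is known and $1/\lambda$ is polylogarithmic. This is also the setting of~\cite{LMS}, where $\Theta(\log n/\lambda_{\kappa+1})$ neighbours are drawn per vertex and this number is counted as $\widetilde O(1)$; see Appendix~C there. For smaller $\lambda$, our time and size bounds are multiplied by $1/\lambda$.

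\subsection{Conventions and Assumptions}\label{sec:conv}

We keep the assumptions of~\cite{LMS}. If $n_1$ is the initial number of data points, then $n\le n_1^{O(1)}$ and $d=O(\log n)$. The densities to be estimated, and the degrees of $F$, are at least $1$. The graph $F$ may be taken with or without the loops of weight $k(x,x)$. The update sequence does not depend on the random choices of the algorithm.

Every insertion creates a new labelled point, even if its coordinates have occurred before. A kernel evaluation, a dictionary operation and a draw of a geometric variable each take $\widetilde O(1)$ time, where $\widetilde O$ hides powers of $\log n$. ``With high probability'' means with probability $1-n^{-c}$ for any prescribed constant $c$, so such a statement holds simultaneously for polynomially many queries and times. The constant $C$ is sufficiently large in terms of $c$. Logarithms are binary unless written $\ln$.

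\section{Dynamic Kernel Density Estimation}\label{sec:kde}

In this section we describe the data structure for the first theorem of~\cite{LMS}. The proofs are in Appendix~\ref{app:kde}.

\begin{theorem}[\textbf{Main Result 1}; {\cite[Theorem 3.1]{LMS}}]\label{thm:kde}
Let $\eps\in(0,1]$, let $X$ initially have $n_1$ points, and let $Q$ be initially empty.\footnote{An initial set of $m_1$ queries is treated as $m_1$ query insertions, which replaces $T$ by $T+m_1$ in the time bound.} There is a data structure with the following guarantees.
\begin{itemize}
\item \underline{Initialisation}: $\proc{Initialise}$ takes time $n_1^{1+o(1)}\cost(k)$.
\item \underline{Query Point Updates}: $\proc{AddQueryPoint}(q)$ inserts $q$ and returns an estimate $\hat\mu_q$, which lies in $(1\pm\eps)\mu_q$ with high probability. $\proc{DeleteQueryPoint}(q)$ removes $q$.
\item \underline{Data Point Updates}: $\proc{AddDataPoint}(z)$ inserts $z$ and updates an explicit table of estimates. Afterwards, each $q\in Q$ has $\hat\mu_q\in(1\pm\eps)\mu_q$ with high probability.
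\end{itemize}
For every $T$, with high probability the first $T$ updates take total time $T\cdot\eps^{-2}n^{o(1)}\cost(k)$, where $n$ is the number of data points after these updates.
\end{theorem}

The algorithm runs in \emph{phases}. A phase sets $N=|X|$, builds the structure with fresh randomness, and inserts the current queries. When $|X|$ reaches $2N$, the next phase starts. The rest of this section concerns a single phase, and uses only that $|X|\le 2N$.

\subsection{Analysis for the Initialisation}

We first draw a list of weighted hash functions. Two points \emph{collide at $\ell$} if they have the same value under the $\ell$th function.

\begin{lemma}\label{lem:list}
For some $M=N^{o(1)}\cost_N$ there are fixed weights $1\ge\omega_1\ge\dots\ge\omega_M>0$ and random hash functions $h_1,\dots,h_M$, each drawn and evaluated in time $N^{o(1)}$, such that $h_M$ is constant and the following hold for all $x,y\in\R^d$.
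\begin{enumerate}
\item[(a)] $\omega_\ell\cdot\P[h_\ell(x)=h_\ell(y)]\le 2k(x,y)+1/N$ for every $\ell$.
\item[(b)] With probability at least $1-N^{-C}$, the first $\ell$ at which $x$ and $y$ collide has $\omega_\ell\ge k(x,y)$.
\end{enumerate}
\end{lemma}

We call the pair $x,y$ \emph{covered} if the event in (b) occurs. To \emph{store} a set $P$, we keep the $M$ hash values of each point, and for each $\ell$ we keep the buckets of $h_\ell$ as arrays. A point is deleted from an array by swapping it with the last entry. Thus an insertion or deletion takes time $N^{o(1)}M$.

For a stored set $P$, a point $y$ and a rate $a>0$, let $\pi_x\triangleq\min\{1,a\,k(x,y)\}$. The procedure $\Sample(P,y,a)$ does the following for $\ell=1,\dots,M$, with independent coins.
\begin{enumerate}
\item Mark each point in the bucket of $h_\ell(y)$ with probability $\alpha_\ell\triangleq\min\{1,a\,\omega_\ell\}$. Only marked points are visited, by jumping geometrically distributed distances in the array.
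\item Retain each marked point $x$ with probability $\min\{1,\pi_x/\alpha_\ell\}$.
\item For each retained $x$, scan $\ell-1,\ell-2,\dots,1$, stopping at the first collision of $x$ and $y$ that is met. Output $x$ if there is none.
\end{enumerate}
The scan runs backwards so that, for a fixed $x$, all scans together read each index at most once. To bound the running time we define
\[
g(x,y)\triangleq M\,k(x,y)+\sum_{\ell=1}^M\omega_\ell\cdot\mathbf 1[h_\ell(x)=h_\ell(y)].
\]
This function is symmetric, and by Lemma~\ref{lem:list}(a)
\begin{equation}\label{eq:g}
M\,k(x,y)\le g(x,y)\le 2M,\qquad \E[g(x,y)]\le M\bigl(3k(x,y)+1/N\bigr).
\end{equation}

\begin{lemma}\label{lem:sample}
Fix the hash functions. Then $\Sample(P,y,a)$ outputs the points $x\in P$ independently. The probability for $x$ depends only on $a$ and the unordered pair $x,y$. It is at most $\pi_x$, with equality if the pair is covered. The expected time is at most
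$N^{o(1)}\bigl(M+a\sum_{x\in P}g(x,y)\bigr)$.
\end{lemma}

Let $s\triangleq\lceil C\eps^{-2}\ln N\rceil$. The \emph{thresholds} are the powers of two $\tau=1,2,4,\dots,\tau_{\max}$, where $\tau_{\max}$ is the least power of two that is at least $4N$. The procedure $\proc{Initialise}$ draws the hash functions, stores $X$, and stores an empty set $Q_\tau$ for each threshold. All these sets use the same hash functions.

\subsection{Analysis for Updates}

A query $q\in Q_\tau$ has a counter $Z_\tau(q)$, which estimates $\mu_q$ from a sample at rate $s/\tau$. The counter is discarded once it exceeds $\tau$. Write
\[
v_\tau(q,x)\triangleq\max\{k(q,x),\tau/s\},
\]
so that $v_\tau(q,x)\cdot\min\{1,(s/\tau)k(q,x)\}=k(q,x)$. The three procedures are as follows.
\begin{itemize}
\item $\proc{AddQueryPoint}(q)$. For $\tau=\tau_{\max},\tau_{\max}/2,\dots,1$, set $Z_\tau(q)$ to the sum of $v_\tau(q,x)$ over $x\in\Sample(X,q,s/\tau)$. If $Z_\tau(q)>\tau$, leave the loop; otherwise insert $q$ into $Q_\tau$.
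\item $\proc{AddDataPoint}(z)$. Insert $z$ into $X$. For each $\tau$ and each $q\in\Sample(Q_\tau,z,s/\tau)$, add $v_\tau(q,z)$ to $Z_\tau(q)$, and delete $q$ from $Q_\tau$ if now $Z_\tau(q)>\tau$.
\item $\proc{DeleteQueryPoint}(q)$. Delete $q$ from every $Q_\tau$ that contains it.
\end{itemize}
Let $\tau_q$ be the least threshold with $q\in Q_{\tau_q}$, and let $\hat\mu_q\triangleq Z_{\tau_q}(q)$. If there is no such threshold, set $\tau_q=\tau_{\max}$ and $\hat\mu_q=1$. Each operation ends by refreshing these two values for the queries whose counters it touched.

\begin{lemma}\label{lem:good}
For each query $q$ there is an event, ``$q$ is good'', of probability at least $1-N^{-c}$, on which $q$ is covered with every data point of the phase and the following hold as long as $q\in Q$.
\begin{enumerate}
\item[(i)] If $q\in Q_\tau$, then $\mu_q\le2\tau$.
\item[(ii)] $\tau_q\le4\max\{\mu_q,1\}$.
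\item[(iii)] $|\hat\mu_q-\mu_q|\le\eps\max\{\mu_q,1\}$.
\end{enumerate}
\end{lemma}

For a query $q$ and a data point $x$, we say that a call $\Sample(P,y,s/\tau)$ \emph{examines} $(q,x,\tau)$ if one of $q,x$ is $y$ and the other lies in $P$. A point that belongs to both $Q$ and $X$ counts as two objects. A triple is examined at most once, namely when the later of $q$ and $x$ arrives. By Lemma~\ref{lem:sample}, the time for all calls is governed by the charges
\[
\Gamma(q)\triangleq\sum_{(x,\tau):\ (q,x,\tau)\text{ is examined}}\frac s\tau\cdot g(q,x).
\]

\begin{lemma}\label{lem:charge}
Every query $q$ satisfies $\E[\Gamma(q)]=O(sM\log N)$.
\end{lemma}

Lemmas~\ref{lem:good} and~\ref{lem:charge} give Theorem~\ref{thm:kde} with expected running time. Running $O(\log n)$ copies side by side turns the time bound into one that holds with high probability.

\section{Dynamic Similarity Graph Construction}\label{sec:graph}

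In this section we derive the second theorem of~\cite{LMS} from a single copy of the structure above. The proofs are in Appendix~\ref{app:graph}.

\begin{theorem}[\textbf{Main Result 2}; {\cite[Theorem 4.1]{LMS}}]\label{thm:graph}
Let $X$ initially have $n_1$ points and undergo insertions.
\begin{enumerate}
\item \underline{The Initialisation Step}: with probability at least $9/10$, $\proc{ConstructGraph}(X)$ returns in time $n_1^{1+o(1)}\cost(k)$ an approximate similarity graph $G$ with $\widetilde O(n_1)$ edges.
\item \underline{The Dynamic Update Step}: after each call $\proc{UpdateGraph}(z)$, with probability at least $9/10$, $G$ is an approximate similarity graph for the current set $X$. The expected amortised update time is $n^{o(1)}\cost(k)$. That is, the initialisation and the first $T$ updates take expected total time
\[
n_1^{1+o(1)}\cost_{n_1}+T\cdot n^{o(1)}\cost_n .
\]
\end{enumerate}
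\end{theorem}

The algorithm does not need to know the number $\kappa$ of clusters, which may change over time. As usual, amortisation lets the initialisation pay in advance for later work. Remark~\ref{rem:amort} shows that the bound has to be read in this way for the algorithm of~\cite{LMS} as well.

\subsection{Analysis for the Initialisation}

We use the structure of Section~\ref{sec:kde} with $\eps=\sqrt\lambda$ and $Q=X$, so that $s=\lceil C\lambda^{-1}\ln N\rceil=\widetilde O(1)$. The procedure $\proc{Insert}(z)$ has two steps.
\begin{enumerate}
\item Call $\proc{AddDataPoint}(z)$ and then $\proc{AddQueryPoint}(z)$. Add the vertex $z$ to $G$, with its loop if $F$ has loops.
\item With fresh coins, select the points $x\ne z$ of $\Sample(X,z,s/\tau_z)$ that have $\tau_x\ge\tau_z$. For each $\tau<\tau_z$, also select the points $x$ of $\Sample(Q_\tau,z,s/\tau)$ that have $\tau_x=\tau$. Join $z$ to each selected $x$ by an edge of weight $\max\{k(x,z),R_{xz}\}$, where $R_{xz}\triangleq\min\{\tau_x,\tau_z\}/s$.
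\end{enumerate}
Exactly one of the calls in Step~2 can select a given $x$, and its rate is $1/R_{xz}$. So a covered pair becomes an edge with probability $\min\{1,k(x,z)/R_{xz}\}$.

The procedure $\proc{ConstructGraph}(X)$ starts a phase with $N=|X|$, begins with empty sets and an empty graph, and applies $\proc{Insert}$ to the points of $X$ one at a time.

\begin{lemma}\label{lem:size}
All calls of $\proc{Insert}$ in a phase together take expected time $N^{1+o(1)}\cost_N$, and create $\widetilde O(N)$ edges in expectation.
\end{lemma}

\subsection{Analysis for Dynamic Updates}

The procedure $\proc{UpdateGraph}(z)$ calls $\proc{Insert}(z)$, unless $z$ brings the number of points to $2N$, in which case it calls $\proc{ConstructGraph}$ on all the points. Within a phase, no edge is removed or reweighted.

The number $R_{xz}$ is fixed when the later endpoint arrives. By Lemma~\ref{lem:good}(ii), it is at most a constant times $1/s$ times the smaller degree of the endpoints, at that time and at every later time. Such a one-sided bound is all that sparsification needs.

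\begin{lemma}\label{lem:sparsify}
Let $F$ be a weighted graph on at most $2N$ vertices with positive degrees $d_x$ and $\lambda_{\kappa+1}(F)\ge\lambda$, and let $s\ge C\lambda^{-1}\ln N$. For each non-loop edge $e=\{x,y\}$ of weight $w_e$, fix a number $0<R_e\le8\min\{d_x,d_y\}/s$. Form $G$ by keeping all loops, and by keeping each other edge independently with probability $\min\{1,w_e/R_e\}$ and weight $\max\{w_e,R_e\}$. Then $G$ is a cluster-preserving sparsifier of $F$ with probability at least $49/50-o(1)$.
\end{lemma}

\begin{remark}\label{rem:amort}
Take the Gaussian kernel $k(x,y)=256^{-\|x-y\|^2/2}$. Let $X$ consist of all $n_1=256^m$ concatenations of $m$ standard basis vectors of $\R^{256}$. Every point has density $(1+255/256)^m\le n_1^{1/8}$, and has kernel value $n_1^{-1/2}$ with the origin. Inserting the origin $T=\lceil n_1^{2/3}\rceil$ times raises all $n_1$ densities above $n_1^{1/6}$.

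An algorithm that explicitly stores constant-factor degree estimates, or a graph with approximately correct degrees, must therefore make $\Omega(n_1)$ changes, whereas $T\cdot\cost(k)=n_1^{11/12+o(1)}$. The algorithm of~\cite{LMS} stores such estimates at the root of its tree. Hence neither it nor ours can meet the update bound without charging some later work to the initial points.
\end{remark}

\section{Conclusion}

Both theorems of~\cite{LMS} follow from independent kernel sampling and the monotonicity of densities. The geometry of $\R^d$ enters only through Lemma~\ref{lem:list}, so any better list of hash functions with those two properties improves both results. Monotonicity is essential to our argument, which does not handle deletions of data points.

\appendix

\section{Additional Background}\label{app:background}

For a weighted graph $F$ on $X$, let $D_F$ be the diagonal matrix of the degrees $d_x=\sum_yw_F(x,y)$. Its Laplacian is $L_F=\sum_ew_eb_eb_e^{\top}$, where $e=\{x,y\}$ runs over the non-loop edges and $b_e=\mathbf 1_x-\mathbf 1_y$. The normalised Laplacian is $D_F^{-1/2}L_FD_F^{-1/2}$. We write $\vol_F(S)=\sum_{x\in S}d_x$ and
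\[
\Phi_F(S)=\frac{w_F(S,X\setminus S)}{\min\{\vol_F(S),\vol_F(X\setminus S)\}}.
\]

\begin{lemma}[Chernoff bounds; for (b) see {\cite[Theorem 1.1]{Tropp}}]\label{lem:chernoff}
Let $Y$ be a finite sum of independent terms, and let $0<\eta\le1$.
\begin{enumerate}
\item[(a)] If the terms lie in $[0,R]$ and $\E Y\le B$, then $\P[|Y-\E Y|>\eta B]\le2\exp(-\eta^2B/(3R))$.
\item[(b)] If the terms are positive semidefinite $n\times n$ matrices of norm at most $R$ and $\E Y=I$, then $\P[\lambda_{\min}(Y)\le1-\eta]\le n\exp(-\eta^2/(2R))$.
\end{enumerate}
\end{lemma}

Deterministic nonnegative or positive semidefinite terms need not obey the bound $R$, because they can be split into small pieces.

\section{Proofs for Section~\ref{sec:kde}}\label{app:kde}

We first analyse the sampler, then the counters, and finally prove Theorem~\ref{thm:kde}.

\subsection{Analysis of the \textsc{Sample} procedure}

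\begin{proof}[Proof of Lemma~\ref{lem:list}]
Let $b=\lceil\log\cost_N/\log(1/p)\rceil=O(\log N)$, so that $p/\cost_N\le p^b\le1/\cost_N$. For each $j=1,\dots,J$ in turn, append $\lceil Cp^{-b}\ln N\rceil$ independent functions of weight $2^{1-j}$. Each is a concatenation of $b$ independent functions from Lemma~\ref{lem:lsh} with radius $r_j$. End the list with a constant function of weight $2^{-J}$. The length is $M=N^{o(1)}\cost_N$.

Let $i$ be the least index in $\{1,\dots,J\}$ with $k(x,y)>2^{-i}$, or $i=J+1$ if there is none. Then
\[
k(x,y)\le2^{1-i}\le2k(x,y)+1/N.
\]

(a) There is nothing to prove for weights at most $2^{1-i}$. Consider a function of weight $2^{1-j}$ with $j<i$. Since $k(x,y)\le2^{-(i-1)}$, we have $\|x-y\|\ge r_{i-1}\ge c_{i,j}r_j$. By Lemma~\ref{lem:lsh} and Definition~\ref{def:cost}, the collision probability is at most
\[
(p^b)^{c_{i,j}^2(1-\beta)}\le\cost_N^{-c_{i,j}^2(1-\beta)}\le2^{j-i}.
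\]
Multiplying by the weight gives at most $2^{1-i}$.

(b) As the weights are sorted, it suffices that $x$ and $y$ collide under some function of weight $2^{1-i}$. If $i=J+1$, the constant function does this. Otherwise $\|x-y\|\le r_i$, and all functions of that weight fail with probability at most $(1-p^b)^{Cp^{-b}\ln N}\le N^{-C}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let $\ell_1<\ell_2<\cdots$ be the indices at which $x$ and $y$ collide, and put $\ell_0=0$. The point $x$ is output exactly when it is marked and retained at $\ell_1$. This has probability $\min\{\alpha_{\ell_1},\pi_x\}$, which equals $\pi_x$ if $\omega_{\ell_1}\ge k(x,y)$. Different points use independent coins.

Hashing $y$ and opening its buckets takes time $N^{o(1)}M$. The expected number of times $x$ is marked is at most $a\sum_u\omega_{\ell_u}$. At index $\ell_u$ it is retained with probability at most $\pi_x$, and the resulting scan has at most $\ell_u-\ell_{u-1}$ steps. So the expected length of all scans for $x$ is at most $\pi_xM\le aM\,k(x,y)$. These two bounds add up to $a\,g(x,y)$.
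\end{proof}

\subsection{Analysis of the update procedures}

List the data points of the phase in their order of insertion. This list is determined by the input, and at any time $X$ is a prefix of it.

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Fix the hash functions. No triple is examined twice, so by Lemma~\ref{lem:sample} we may draw in advance independent bits $\xi(q,x,\tau)$ that give the outcome of each triple, should it be examined. For every prefix $Y$ put
\[
Z_\tau(q,Y)\triangleq\sum_{x\in Y}\xi(q,x,\tau)\,v_\tau(q,x).
\]
As long as the algorithm keeps the counter $Z_\tau(q)$, it equals $Z_\tau(q,X)$. Call $q$ \emph{good} if it is covered with every data point of the phase and
\begin{equation}\label{eq:good}
|Z_\tau(q,Y)-k(q,Y)|\le\frac\eps4\max\{k(q,Y),\tau\}\qquad\text{for all thresholds $\tau$ and prefixes $Y$.}
\end{equation}

Covering fails with probability at most $2N^{1-C}$. Given hash functions for which it holds, the term of $x$ has mean $k(q,x)$, and is either deterministic or lies in $[0,\tau/s]$. By Lemma~\ref{lem:chernoff}(a), each of the $O(N\log N)$ inequalities in~\eqref{eq:good} fails with probability at most $2\exp(-\eps^2s/48)\le2N^{-C/48}$. Hence $q$ is good with probability at least $1-N^{-c}$.

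Let $q$ be good. If $\mu_q>2\tau$, then $Z_\tau(q,X)\ge3\mu_q/4>\tau$, which proves (i). If $\mu_q\le\tau/2$, then $Z_\tau(q,X)\le3\tau/4$. So a counter can exceed its threshold $\tau$ only when $\mu_q>\tau/2$. In particular, $q$ always belongs to $Q_{\tau_{\max}}$.

Suppose that $\tau_q>1$. Since $q$ was inserted into $Q_{\tau_q}$, the counter for $\tau_q/2$ was created, and by minimality it has exceeded its threshold. At that moment $\mu_q>\tau_q/4$, and $\mu_q$ never decreases. This proves (ii). Finally, (iii) follows from (ii) and~\eqref{eq:good} with $\tau=\tau_q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:charge}]
Let $Y_\tau$ be the longest prefix with $k(q,Y_\tau)\le4\tau$; it is not random. We claim that if $q$ is good and $(q,x,\tau)$ is examined, then $x\in Y_\tau$. There are two cases, and both use Lemma~\ref{lem:good}(i).
\begin{itemize}
\item The triple is examined by $\proc{AddQueryPoint}(q)$. Then $\tau=\tau_{\max}$, or $q$ has just entered $Q_{2\tau}$. Either way $k(q,X)\le4\tau$.
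\item The triple is examined by $\proc{AddDataPoint}(x)$. Then $q\in Q_\tau$ before $x$ arrives, so afterwards $k(q,X)\le2\tau+1\le4\tau$.
\end{itemize}
In all cases, \eqref{eq:g} gives $\Gamma(q)\le\sum_\tau(s/\tau)\cdot2N\cdot2M\le8sNM$. Using~\eqref{eq:g} once more,
\[
\E[\Gamma(q)]\le\sum_\tau\frac s\tau\sum_{x\in Y_\tau}\E[g(q,x)]+N^{-c}\cdot8sNM
\le\sum_\tau\frac s\tau\,M(12\tau+2)+8sM=O(sM\log N).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kde}}

\begin{proof}
The initialisation stores $n_1$ points, in time $n_1^{1+o(1)}\cost_{n_1}$. The accuracy of the estimates is Lemma~\ref{lem:good}(iii).

\emph{Expected time.} In one phase, each data point and each query causes $O(\log N)$ insertions, deletions and calls of $\Sample$. Apply Lemma~\ref{lem:sample} to each call, conditionally on everything that precedes it. The expected time is then at most $N^{o(1)}M$ for each data point and each query, plus $N^{o(1)}\sum_q\E[\Gamma(q)]$. By Lemma~\ref{lem:charge}, this is $\eps^{-2}N^{o(1)}\cost_N$ for each point taking part in the phase.

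Storing the $N$ data points at the start of a later phase is charged to the $N/2$ insertions of the previous one. A query takes part in at most $1+\log n$ phases. By~\eqref{eq:mono}, the first $T$ updates take expected time at most
\[
E_T\triangleq T\cdot\eps^{-2}n^{o(1)}\cost_n .
\]

\emph{High probability.} Initialise $K=\lceil C\log n_1\rceil$ independent copies and give each the same sequence of updates. When an update arrives, advance all copies in turn, one step at a time, until one of them has completed it. The others continue from where they stopped when the next update arrives. The time for $T$ updates is $O(K)$ times that of the copy which is fastest on these $T$ updates. By Markov's inequality and independence, all copies need more than $2E_T$ steps with probability at most $2^{-K}\le n^{-c}$.

At the end of each operation, a copy reports the estimates that it has changed. The common table holds, for each current query $q$, the largest value reported for $q$ so far. With high probability $q$ is good in all copies and all phases. Then every reported value is at most $(1+\eps)\mu_q$, because $\mu_q$ never decreases. The last value reported by the copy that completed the current update is at least $(1-\eps)\mu_q$. Hence the table entry lies in $(1\pm\eps)\mu_q$.
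\end{proof}

\section{Proofs for Section~\ref{sec:graph}}\label{app:graph}

We bound the time and the size, prove the sparsification lemma, and then combine the two.

\subsection{Running Time Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
The call $\Sample(X,z,s/\tau_z)$ in Step~2 repeats a call made by $\proc{AddQueryPoint}(z)$. For $\tau<\tau_z$ we have $z\notin Q_\tau$, so $Q_\tau$ is a subset of the set from which $\proc{AddDataPoint}(z)$ sampled at rate $s/\tau$. Thus Step~2 examines only triples that Step~1 examined, each at most once.

By Lemmas~\ref{lem:sample} and~\ref{lem:charge}, both steps take expected time $N^{o(1)}\cdot N\cdot sM\log N=N^{1+o(1)}\cost_N$ over the phase. In Step~2, a triple $(q,x,\tau)$ yields an edge with probability at most $(s/\tau)k(q,x)\le(s/\tau)g(q,x)/M$. So the expected number of non-loop edges is at most $\sum_q\E[\Gamma(q)]/M=O(Ns\log N)$.
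\end{proof}

\subsection{Proof of Correctness}

\begin{proof}[Proof of Lemma~\ref{lem:sparsify}]
Let $W_e$ be the weight of $e=\{x,y\}$ in $G$, or $0$ if $e$ is not kept. Then $\E W_e=w_e$, and $W_e$ is either deterministic or at most $8\min\{d_x,d_y\}/s$.

\emph{Degrees.} Apply Lemma~\ref{lem:chernoff}(a) at each vertex $x$, with $B=d_x$, $R=8d_x/s$ and $\eta=1/2$. With probability at least $1-4N\exp(-s/96)=1-o(1)$,
\begin{equation}\label{eq:deg}
\tfrac12D_F\preceq D_G\preceq\tfrac32D_F .
\end{equation}

\emph{Eigenvalues.} Put $A=L_F+\lambda D_F\succeq\lambda D_F$. The matrix $A^{-1/2}(L_G+\lambda D_F)A^{-1/2}$ has mean $I$. It is a sum of deterministic positive semidefinite terms and of independent random terms $W_eA^{-1/2}b_eb_e^\top A^{-1/2}$. A random term has norm
\[
W_e\,b_e^\top A^{-1}b_e\le\frac{W_e}\lambda\left(\frac1{d_x}+\frac1{d_y}\right)\le\frac{16}{\lambda s}.
\]
By Lemma~\ref{lem:chernoff}(b) with $\eta=1/4$, with probability at least $1-2N\exp(-\lambda s/512)=1-o(1)$ we have $L_G+\lambda D_F\succeq\frac34A$, that is,
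\[
L_G\succeq\tfrac34L_F-\tfrac\lambda4D_F .
\]
There is a subspace of codimension $\kappa$ on which $f^\top L_Ff\ge\lambda_{\kappa+1}(F)\,f^\top D_Ff$. On this subspace, $\lambda\le\lambda_{\kappa+1}(F)$ and~\eqref{eq:deg} give
\[
f^\top L_Gf\ge\tfrac12\lambda_{\kappa+1}(F)\,f^\top D_Ff\ge\tfrac13\lambda_{\kappa+1}(F)\,f^\top D_Gf .
\]
By the Courant--Fischer theorem, $\lambda_{\kappa+1}(G)\ge\lambda_{\kappa+1}(F)/3$.

\emph{Conductance.} Every cut has the same expected weight in $G$ as in $F$. By Markov's inequality and a union bound, with probability at least $49/50$ we have $w_G(S_i,X\setminus S_i)\le50\kappa\,w_F(S_i,X\setminus S_i)$ for all $i$. Together with~\eqref{eq:deg}, this gives $\Phi_G(S_i)\le100\kappa\,\Phi_F(S_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Consider the moment after the initialisation or after a fixed update, and let $F$ be the similarity graph at that moment. Condition on the hash functions and on the bits $\xi$ of Step~1 in the current phase. By Lemma~\ref{lem:good}, all points of the phase are good with probability $1-o(1)$; assume that they are.

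Step~2 has no influence on Step~1, so all the numbers $R_{xy}$ are now fixed. All pairs are covered. By Lemma~\ref{lem:sample}, the edges are therefore present independently, with probabilities $\min\{1,k(x,y)/R_{xy}\}$. By Lemma~\ref{lem:good}(ii) and the monotonicity of densities, every earlier value of $\tau_x$ in the phase satisfies
\[
\tau_x\le4\max\{\mu_x,1\}\le4(d_x+1)\le8d_x ,
\]
where $\mu_x$ and $d_x\ge1$ are the current density and degree. Hence $R_{xy}\le8\min\{d_x,d_y\}/s$, and Lemma~\ref{lem:sparsify} shows that $G$ is a cluster-preserving sparsifier with probability at least $49/50-o(1)$.

We now drop the conditioning. By Lemma~\ref{lem:size} and Markov's inequality, $G$ has $\widetilde O(n)$ edges with probability at least $49/50$. In the same way, the initialisation takes time $n_1^{1+o(1)}\cost_{n_1}$ with probability at least $49/50$. (To enforce this time bound always, suspend the initialisation when it is reached, and finish the work during the first update.) The total failure probability is at most $3/50+o(1)\le1/10$.

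By Lemma~\ref{lem:size}, the whole first phase takes expected time $n_1^{1+o(1)}\cost_{n_1}$. A later phase with parameter $N$ takes expected time $N^{1+o(1)}\cost_N$, which we charge to the $N/2$ insertions of the phase before it. By~\eqref{eq:mono}, each insertion is charged at most $n^{o(1)}\cost_n$.
\end{proof}

\end{document}
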